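\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{natbib}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BX}{\mathbf{X}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\BV}{\mathbf{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\scrS}{\mathscr{S}}
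\newcommand{\cond}[1]{\ensuremath{(\mathrm{C}_{#1})}}

\begin{document}

\title[Multivariate Ruin Probabilities]
{Multivariate Ruin Probabilities Beyond Subexponentiality and Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{heavy tails, multivariate ruin probability, subexponential
distribution, Pollaczek--Khinchine formula, Kesten's bound}

\begin{abstract}
We study the ruin probability of an insurance company with several lines
of business and heavy tailed claims, without convexity or scaling
assumptions on the ruin set. We prove an asymptotic Pollaczek--Khinchine
formula. For long-tailed integrated claims we find conditions that are
necessary and sufficient for the single large jump approximation, except
at one critical safety loading, where both outcomes occur. For convex
solvency cones in the plane the conditions reduce to one relation for the
third convolution power. These results strengthen a theorem of
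Samorodnitsky and Sun and show that its hypothesis is not necessary.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

For a single line of business with heavy tailed claims the ruin problem is
well understood. The ruin probability is asymptotic to a multiple of the
integrated tail of the claims when that tail is subexponential, and
essentially only then. \citet{SS} extended the sufficiency half of this
statement to $d$ lines of business. If $A_u$ is the set of net losses that
ruin a company with capital $u$, $F$ is the law of the claims, and $\bc$ is
the mean profit per claim, their result is that the ruin probability
satisfies
\begin{equation}\label{e:sbj}
\psi(u)\sim H(u):=\int_0^\infty F(A_u+v\bc)\,dv,\qquad u\to\infty.
\end{equation}
They assume that $H$ is a subexponential tail and that the solvent
positions form a convex cone.

This leaves two questions. One is to find the exact condition for
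\eqref{e:sbj}. The other is to treat the ruin sets that convexity excludes,
such as the one describing a simultaneous deficit in several lines. For
such sets ruin may take several large claims, and \eqref{e:sbj} can have
the wrong order of magnitude.

We address both questions for arbitrary open decreasing ruin sets, in terms
of a multivariate integrated tail distribution $G$ and a load parameter
$\rho\in(0,1)$. Theorem \ref{t:PK} gives conditions under which
\[
\psi(u)\sim(1-\rho)\sum_{n\ge0}\rho^nG^{*n}(A_u).
\]
This formula allows for several large claims. Theorem \ref{t:main}
characterizes \eqref{e:sbj} when $H$ is long-tailed. Let $\kappa$ be the
infimum of those $z\geq 1$ for which a Kesten bound
$G^{*n}(A_u)\le Cz^nG(A_u)$ holds. Then the conditions
\[
G^{*n}(A_u)\sim nG(A_u)\ \text{ for all } n,\qquad \rho\kappa<1
\]
are sufficient for \eqref{e:sbj}, and they are necessary once
$\rho\kappa<1$ is relaxed to $\rho\kappa\le1$. The criterion does not
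decide the case $\rho\kappa=1$, and we show that both outcomes occur there.

Even for convex cones, the answer depends on the dimension. For $d=1$ the
condition with $n=2$ implies all the others. For $d=2$ we prove that
\eqref{e:sbj} is equivalent to the condition with $n=3$; the condition with
$n=2$ is too weak, and subexponentiality of $H$ is too strong. For $d=3$
the conditions for all $n$ together are still too weak, and the validity of
\eqref{e:sbj} can depend on the size of the safety loading.

Section \ref{sec:1dim} recalls the one-dimensional theory, and Section
\ref{sec:previous} describes the model and the earlier multivariate
results. Section \ref{sec:conv} is devoted to the convolution powers of
$G$. The two main theorems are proved in Section \ref{sec:ruin}. Section
\ref{sec:special} treats special cases, including an explicit formula for
the simultaneous ruin of $m$ out of $d$ lines. The examples are in Section
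\ref{sec:examples}.

\section{A review of the one-dimensional ruin problem}
\label{sec:1dim}

The facts in this section can be found in \citet{FKZ}. We write
$\overline\mu(x)=\mu((x,\infty))$ for a measure $\mu$ on $\bbr$. A positive
nonincreasing function $f$ is \emph{long-tailed} if $f(x-1)\sim f(x)$ as
$x\to\infty$. A distribution $B$ on $[0,\infty)$ is \emph{subexponential}
if $\overline{B^{*2}}\sim2\overline B$. In that case $\overline B$ is
long-tailed, $\overline{B^{*n}}\sim n\overline B$ for all $n$, and Kesten's
bound holds: for each $z>1$ there is $C$ such that
$\overline{B^{*n}}(x)\le Cz^n\overline B(x)$ for all $n$ and $x$.

The class $\scrS^*$ of \citet{Klu} consists of the distributions with
unbounded support and finite mean for which
\begin{equation}\label{e:Sstar}
\int_0^x\overline B(y)\overline B(x-y)\,dy\sim
2\overline B(x)\int_0^\infty\overline B(y)\,dy.
\end{equation}
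Its members are subexponential. It contains the regularly varying
distributions with finite mean, the lognormal distributions, and the
Weibull distributions with shape parameter less than $1$.

Suppose that claims with law $F$ and mean $\mu$ arrive in a unit rate
Poisson process and that the premium rate is $\mu+c$, $c>0$. If $F_I$ is
the law with density $\overline F/\mu$, the Pollaczek--Khinchine formula
states that
\begin{equation}\label{e:PK1}
\psi(u)=(1-\rho)\sum_{n\ge0}\rho^n\overline{F_I^{*n}}(u),\qquad
\rho=\frac{\mu}{\mu+c}.
\end{equation}
For renewal arrivals \eqref{e:PK1} is lost, but
$\psi\sim(\mu/c)\overline{F_I}$ whenever $F_I$ is subexponential; see
\citet{Pakes} and \citet{Ver}. Converse statements are due to \citet{EV}
for Poisson arrivals and to \citet{Kor} for general random walks.

\section{Existing results on multivariate ruin}
\label{sec:previous}

We use the renewal model of \citet{SS}. Inequalities between vectors are
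coordinatewise. The claims $\BX,\BX^{(1)},\BX^{(2)},\dots$ are i.i.d.\ with
a law $F$ on $[0,\infty)^d$ that has a finite nonzero mean. The
interarrival times $Y,Y_1,Y_2,\dots$ are i.i.d., positive, integrable and
independent of the claims. With $\bp$ the vector of premium rates, put
\[
\BS_n=\sum_{i=1}^n\bigl(\BX^{(i)}-Y_i\bp\bigr),\qquad \bc=(EY)\bp-E\BX,
\]
and assume that $\bc>\zero$.

A set $A$ is \emph{increasing} if $A+[0,\infty)^d\subset A$, and
\emph{decreasing} if $-A$ is increasing. By a \emph{ruin set} we mean any
open decreasing set $L$ with $\zero\in\partial L$. Fix an allocation vector
$\bb>\zero$. A company with initial reserves $u\bb$ is ruined when its
reserves enter $L$, that is, when $\BS_n$ enters the increasing set
$A_u=u\bb-L$. For all real $u$ and $t$,
\[
A_u+t\bb=A_{u+t},\qquad
\{\bx:\bx>u\bb\}\subset A_u\subset\{\bx:\bx\not\le u\bb\}.
\]
For a Borel set $A$ let
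\[
\psi(A)=P(\BS_n\in A\text{ for some }n\ge0),\qquad
H(A)=\int_0^\infty F(A+v\bc)\,dv.
\]
We abbreviate $\psi(A_u)$ and $H(A_u)$ to $\psi(u)$ and $H(u)$.

Theorem 5.2 of \citet{SS} gives \eqref{e:sbj} when $L^c$ is a convex cone
and $H(u)$, $u\ge0$, is proportional to the tail of a subexponential
distribution. Multivariate regularly varying steps had been treated by
\citet{HLMS}. Among the later results, \citet{Kon} adds Brownian
perturbations to the model, keeping the subexponentiality assumption on the
integrated tail. \citet{Hag} treats truncated cones around the directions
of the large claims, under that assumption and further ones.

Simultaneous ruin of two companies that share each claim in fixed
proportions is studied by \citet{FKPR} for claims in $\scrS^*$, uniformly
in the time horizon; they remark that similar arguments apply to
independent claims. \citet{DF} allow nonconvex sets and several large
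jumps, for a fixed finite horizon and under regular variation on subcones.
An exact formula of Pollaczek--Khinchine type for a different model, based
on a reflected random walk, appears in \citet{Ram}. We know of no earlier
characterization of \eqref{e:sbj} for $d\ge2$.

\section{Convolution powers of the integrated tail}
\label{sec:conv}

For $R\ge0$ let $H_R$ be the restriction of the measure $H$ to the
increasing set $\{\bx:\bx\not\le R\bb\}$. Its mass is
\[
\theta_R=E\max_j\,(X_j-Rb_j)_+/c_j,
\]
which is finite and tends to $0$ as $R\to\infty$. Define
\begin{equation}\label{e:G}
\theta=\theta_0,\qquad G=\frac{H_0}{\theta},\qquad
\rho=\frac{\theta}{1+\theta},\qquad
\Psi=(1-\rho)\sum_{n\ge0}\rho^nG^{*n},
\end{equation}
and write $\Psi(u)=\Psi(A_u)$. The law $G$ plays the role of $F^I$ in
\citet{SS}. Our normalization differs from theirs because $H$ may charge
points with coordinates of both signs, and we keep those points.

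For finite measures we write $\mu\preceq\nu$ if $\mu(A)\le\nu(A)$ for all
increasing Borel sets $A$. This order is preserved by sums and
convolutions. The letter $C$ denotes a finite constant that may change from
line to line. The next definition lets us treat a fixed allocation of the
capital and a varying one together.

\begin{definition}\label{d:gauge}
Let $\calA$ be a family of increasing Borel sets that is closed under
translations by multiples of $\bb$. A function $w:\calA\to(0,1]$ with
$\inf w=0$ is a \emph{gauge} if $w(A+t\bb)$ is nonincreasing in $t$ and
$w(A-\bb)\sim w(A)$ as $w(A)\to0$. We say that $H$ is \emph{long-tailed on}
$\calA$ if $\min(1,H)$ is a gauge.
\end{definition}

Limits over $\calA$ are always taken as $w(A)\to0$. The main example is
$\calA=\{A_u:u\in\bbr\}$ with $w(A_u)=\min(1,f(u))$, where $f$ is
long-tailed and tends to $0$. The limit is then $u\to\infty$.

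A gauge satisfies $w(A+t\bb)\sim w(A)$ for each real $t$. Moreover, for
every $\eta>0$,
\begin{equation}\label{e:potter}
w(A-t\bb)\le C_\eta e^{\eta t}w(A),\qquad A\in\calA,\ t\ge0.
\end{equation}
Indeed, $w(A-\bb)\le e^\eta w(A)$ as long as $w(A)$ is below some $w_0>0$,
and once $w_0$ is reached the gauge can grow by a factor of at most
$1/w_0$.

With the convention $\inf\emptyset=\infty$, we attach to a gauge the
quantities
\begin{align*}
\kappa&=\inf\Bigl\{z\ge1:\ \sup_{n\ge0,\,A\in\calA}
 \frac{G^{*n}(A)}{z^nw(A)}<\infty\Bigr\},\\
\sigma&=\inf\Bigl\{q>0:\ \sup_{k\ge0,\,A\in\calA}
 \frac{H_R^{*k}(A)}{q^kw(A)}<\infty\text{ for some }R\Bigr\},\\
a_k&=\lim_{R\to\infty}\limsup\frac{H_R^{*k}(A)}{w(A)},\qquad k\ge0.
\end{align*}
Note that $H_R^{*k}$ decreases with $R$, and that the upper limit in the
last line is unchanged if $A$ is shifted by a fixed multiple of $\bb$ in
the numerator.

\begin{lemma}\label{l:sigma}
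For any gauge, $\sigma=\theta(\kappa-1)$. Hence
$\rho\kappa=(\theta+\sigma)/(\theta+1)$.
\end{lemma}

\begin{proof}
Let $g_R=G(\{\bx:-R\bb\le\bx\le R\bb\})$, so that $g_R\to1$. Since
$g_R\delta_{-R\bb}\preceq G-H_R/\theta\preceq\delta_{R\bb}$, every
increasing $A$ satisfies
\begin{equation}\label{e:binom}
g_R^n\sum_{k=0}^n\binom nk\frac{H_R^{*k}(A+nR\bb)}{\theta^k}\le G^{*n}(A)
\le\sum_{k=0}^n\binom nk\frac{H_R^{*k}(A-nR\bb)}{\theta^k}.
\end{equation}
If $q>\sigma$, the upper bound and \eqref{e:potter} give, for some $R$ and
every $\eta>0$, that $G^{*n}(A)\le Ce^{\eta nR}(1+q/\theta)^nw(A)$. Thus
$\kappa\le1+\sigma/\theta$.

Conversely, let $z>\kappa$ and $0<y<1/z$. Choose $R$, and then $\eta$, so
that $yze^{\eta R}<g_R$. The lower bound, applied to $A-nR\bb$, gives
\[
\binom nk\theta^{-k}H_R^{*k}(A)\le C(ze^{\eta R}/g_R)^nw(A),\qquad n\ge k.
\]
Multiplying by $y^n$ and summing over $n\ge k$, we obtain
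\[
y^k(1-y)^{-k-1}\theta^{-k}H_R^{*k}(A)\le Cw(A).
\]
Therefore $\sigma\le\theta(1/y-1)$, and we let $y\uparrow1/\kappa$.
\end{proof}

When $H$ is long-tailed on $\calA$, the gauge is understood to be
$\min(1,H)$ unless another one is named. We then consider the conditions
\begin{equation}\tag{$\mathrm{C}_n$}
G^{*n}(A)\sim nG(A).
\end{equation}
Relations of this form appear in \citet{SS}, who note that they follow from
multivariate subexponentiality and do not imply it.

\begin{lemma}\label{l:Cn}
Let $H$ be long-tailed on $\calA$.
\begin{enumerate}
\item[(a)] For each $R\geq 0$, if $w(A)$ is small enough, then $R\bb\notin A$ and
$H_R(A)=H(A)=\theta G(A)$. In particular, $a_0=0$ and $a_1=1$.
\item[(b)] For $n\ge2$ we have $\liminf G^{*n}(A)/G(A)\ge n$, and \cond{n}
holds if and only if $a_2=\dots=a_n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $t=R+\max_jc_j/b_j$. If $R\bb\in A$, then $-\bc\in A-t\bb$, so
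$H(A-t\bb)\ge1$, and \eqref{e:potter} bounds $w(A)$ away from $0$. If
$R\bb\notin A$, then $A$ is disjoint from $\{\bx:\bx\le R\bb\}$.

(b) Divide \eqref{e:binom} by $G(A)$, pass to the limit over $\calA$, and
let $R\to\infty$. The term $k=1$ gives the first claim, and we also obtain
\[
\max_{2\le k\le n}\binom nk\theta^{1-k}a_k\le
\limsup\frac{G^{*n}(A)}{G(A)}-n\le\sum_{k=2}^n\binom nk\theta^{1-k}a_k.
\qedhere
\]
\end{proof}

\section{Ruin probabilities}
\label{sec:ruin}

The following two theorems are our main results. In both, the ruin set and
the interarrival distribution are arbitrary.

\begin{theorem}\label{t:PK}
Suppose that $\Psi(u)$ is long-tailed and that
$\sum_nz^nG^{*n}(A_u)=O(\Psi(u))$ for some $z>\rho$. Then
\[
\psi(u)\sim(1-\rho)\sum_{n\ge0}\rho^nG^{*n}(A_u),\qquad u\to\infty.
\]
\end{theorem}

\begin{theorem}\label{t:main}
Suppose that $H(u)$ is long-tailed or, more generally, that $H$ is
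long-tailed on a family $\calA$.
\begin{enumerate}
\item[(a)] If \cond{n} holds for all $n$ and $\rho\kappa<1$, then
$\psi\sim H$.
\item[(b)] If $\psi\sim H$, then \cond{n} holds for all $n$ and
$\rho\kappa\le1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:loading}
For $d=1$ we have $G=F_I$, and $\Psi(u)$ is the right hand side of
\eqref{e:PK1}. Condition \cond{2} is then subexponentiality, which implies
every \cond{n} and $\kappa=1$.

In any dimension, change the premiums so that $\bc$ becomes $s\bc$, $s>0$.
Then $H$ becomes $H/s$ and $\rho$ becomes $\theta/(\theta+s)$, while $G$
and $\kappa$ stay the same. If some \cond{n} fails, \eqref{e:sbj} fails for
every $s$. Otherwise it holds for $s>\theta(\kappa-1)$ and fails for
$s<\theta(\kappa-1)$. In particular, \emph{\eqref{e:sbj} holds for all
$s>0$ if and only if every \cond{n} holds and $\kappa=1$.}
\end{remark}

Both theorems rest on a pair of bounds that need no assumption on the
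tails. The stopping time in the upper bound is a coordinatewise version of
the one used by \citet{Zac} and \citet{SS}. Keeping the position of the
walk at that time as a vector is what removes the need for convexity.

\begin{lemma}\label{l:sandwich}
Let $0<\vep<1$. For every sufficiently large $R$ there is $r>0$ such that,
for all increasing Borel sets $A$, both $\psi(A)$ and $\Psi(A)$ lie between
\[
\Sigma_-(A)=\sum_{k\ge0}(1-\vep)^{k+1}H_R^{*k}\bigl(A+(k+1)r\bb\bigr)
\]
and
\[
\Sigma_+(A)=\sum_{k,l\ge0}\binom{k+l}{k}(1+\vep)^k\vep^l
H_R^{*k}\bigl(A-(k+l+1)r\bb\bigr).
\]
\end{lemma}

\begin{proof}
Increasing $r$ weakens the bounds, so we may choose $r$ separately for each
of them. If $B$ is increasing, then $F(B+v\bc)$ is nonincreasing in $v$,
and for $h>0$,
\begin{equation}\label{e:riemann}
\sum_{n\ge1}F(B+nh\bc)\le h^{-1}H(B)\le\sum_{n\ge0}F(B+nh\bc).
\end{equation}
Given a stopping time $\tau\ge1$, let $0=\tau_0,\tau_1,\tau_2,\dots$ be its
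iterates, obtained by restarting the walk at each finite $\tau_m$. Put
$\mu=P(\tau<\infty,\BS_\tau\in\cdot)$. Then
$P(\tau_m<\infty,\BS_{\tau_m}\in\cdot)=\mu^{*m}$.

We begin with the upper bound for $\psi$. Let $h=1/(1+\vep)$ and
\[
\tau=\inf\{n\ge1:\BS_n\not\le K\bb-nh\bc\}.
\]
By the strong law of large numbers, $P(\tau<\infty)\le\vep$ for a large
$K>0$. We have $\BS_n\le\BS_{\tau_m}+K\bb$ for $\tau_m\le n<\tau_{m+1}$, so
$\psi(A)\le\sum_m\mu^{*m}(A-K\bb)$. Choose $r$ with
$r\bb\ge(K+R)\bb+\bc$. On $\{\tau=n\}$,
\[
\BS_n\le K\bb+\bc+\bigl(\BX^{(n)}-nh\bc\bigr).
\]
If the last bracket is at most $R\bb$, then $\BS_\tau\le r\bb$. Otherwise
$\BS_\tau\in B$ forces the bracket to lie in the increasing set
$(B-r\bb)\cap\{\bx\not\le R\bb\}$. Summing over $n$ and using
\eqref{e:riemann}, we get
\[
\mu\preceq\delta_{r\bb}*\bigl(\vep\delta_\zero+(1+\vep)H_R\bigr).
\]
The binomial expansion of the $m$th power now gives $\psi\le\Sigma_+$.

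For the lower bound choose $\gamma>0$ with
$(1-2\gamma)/(1+\gamma)\ge1-\vep$, and let $h=1+\gamma$. By the strong law
there is $K>0$ such that each of the events
\[
E_n=\{\BS_{n-1}-Y_n\bp\ge-K\bb-(n-1)h\bc\},\qquad n\ge1,
\]
has probability at least $1-\gamma$. This time let
\[
\tau=\inf\{n\ge1:\BX^{(n)}-(n-1)h\bc\not\le R\bb\}.
\]
By \eqref{e:riemann},
$P(\tau<\infty)\le P(\BX\not\le R\bb)+\theta_R\le\gamma$ for large $R$. The
event $E_n\cap\{\tau\ge n\}$ is independent of $\BX^{(n)}$ and has
probability at least $1-2\gamma$. On this event, the condition
\[
\BX^{(n)}-(n-1)h\bc\in(B+K\bb)\cap\{\bx\not\le R\bb\}
\]
implies $\tau=n$ and $\BS_n\in B$. Hence \eqref{e:riemann} gives
$\mu\succeq(1-\vep)\delta_{-K\bb}*H_R$. Considering the position of the
walk at the last finite $\tau_k$, we conclude that
$\psi(A)\ge P(\tau=\infty)\sum_k\mu^{*k}(A)\ge\Sigma_-(A)$ with $r=K$.

Finally, $\Psi=\sum_n(1+\theta)^{-n-1}H_0^{*n}$. Expanding the powers of
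$H_0=H_R+(H_0-H_R)$ yields
\[
\Psi=\sum_{k\ge0}\nu^{*(k+1)}*H_R^{*k},\qquad
\nu=\sum_{n\ge0}(1+\theta)^{-n-1}(H_0-H_R)^{*n}.
\]
The mass of $\nu$ is $1/(1+\theta_R)$, which exceeds $1-\vep$ for large
$R$. Since $H_0-H_R$ is carried by $\{\bx\le R\bb\}$, we also have
$\nu(\{\bx\not\le t\bb\})\le\rho^{t/R}$ for $t\ge0$. Therefore, for large
$r$,
\[
(1-\vep)\delta_{-r\bb}\preceq\nu\preceq
\sum_{l\ge0}\vep^l\delta_{(l+1)r\bb}.
\]
Taking $(k+1)$st powers gives both bounds for $\Psi$.
\end{proof}

\begin{lemma}\label{l:limits}
Let $w$ be any gauge.
\begin{enumerate}
\item[(a)] If $\sigma<1$, then $\limsup\psi(A)/w(A)\le\sum_ka_k$, and the
same holds for $\Psi$.
\item[(b)] If $\limsup\psi(A)/w(A)<\infty$, then $\sigma\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) There are $q<1$ and $C_0$ such that, for all large $R$,
\begin{equation}\label{e:geom}
H_R^{*k}(A)\le C_0q^kw(A),\qquad k\ge0,\ A\in\calA.
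\end{equation}
Take $\vep$ with $\vep+(1+\vep)q<1$, then $R$ and $r$ as in Lemma
\ref{l:sandwich}, and then $\eta>0$ with $(\vep+(1+\vep)q)e^{\eta r}<1$. By
\eqref{e:potter}, the terms of $\Sigma_+(A)/w(A)$ are bounded, uniformly in
$A$, by the summable array
\begin{equation}\label{e:dom}
C_0C_\eta\binom{k+l}{k}(1+\vep)^kq^k\vep^le^{\eta(k+l+1)r}.
\end{equation}
Since $\sum_l\binom{k+l}{k}\vep^l=(1-\vep)^{-k-1}$, Fatou's lemma gives
\[
\limsup\frac{\Sigma_+(A)}{w(A)}\le\sum_{k\ge0}
\frac{(1+\vep)^k}{(1-\vep)^{k+1}}\limsup\frac{H_R^{*k}(A)}{w(A)}.
\]
Let $R\to\infty$ and then $\vep\to0$, using \eqref{e:geom} for domination.

(b) Since $\psi\le1$, we have $\psi\le Cw$ on all of $\calA$. By Lemma
\ref{l:sandwich} and \eqref{e:potter},
\[
(1-\vep)^{k+1}H_R^{*k}(A)\le\psi\bigl(A-(k+1)r\bb\bigr)\le
CC_\eta e^{\eta(k+1)r}w(A).
\]
Thus $\sigma\le e^{\eta r}/(1-\vep)$. Let $\eta\to0$ and then $\vep\to0$.
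\end{proof}

\begin{proof}[Proof of Theorem \ref{t:PK}]
Use the gauge $w(A_u)=\Psi(u)$. We may assume $z<1$, and then
$\kappa\le1/z$. By Lemma \ref{l:sigma}, $\sigma<1$, so \eqref{e:geom} and
\eqref{e:dom} are available. As measures,
$H_R^{*k}\le(1+\theta)^{k+1}\Psi$. The sets $A_u$ are nested, so for fixed
$k$ and $t$,
\[
\bigl|H_R^{*k}(A_{u+t})-H_R^{*k}(A_u)\bigr|\le
(1+\theta)^{k+1}|\Psi(u+t)-\Psi(u)|=o(\Psi(u)).
\]
By dominated convergence, removing all the shifts from $\Sigma_\pm(A_u)$
changes these sums by $o(\Psi(u))$. Lemma \ref{l:sandwich} then gives
\[
\limsup_{u\to\infty}\frac{|\psi(u)-\Psi(u)|}{\Psi(u)}\le
C_0\sum_{k\ge0}\Bigl[\frac{(1+\vep)^k}{(1-\vep)^{k+1}}-(1-\vep)^{k+1}\Bigr]q^k,
\]
and the right hand side tends to $0$ with $\vep$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The term $k=1$ of $\Sigma_-$ and Lemma \ref{l:Cn}(a) show that
\begin{equation}\label{e:lower}
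\liminf\psi(A)/H(A)\ge1.
\end{equation}
Under the assumptions of (a), Lemmas \ref{l:sigma} and \ref{l:Cn} give
$\sigma<1$ and $\sum_ka_k=1$, and Lemma \ref{l:limits}(a) supplies the
matching upper bound.

Suppose that $\psi\sim H$. Keeping the terms with indices $1$ and $k\ge2$
in $\Sigma_-$, we get $1\ge(1-\vep)^2+(1-\vep)^{k+1}a_k$ for every $\vep$.
Hence $a_k=0$ for all $k\ge2$, and every \cond{n} holds. Lemma
\ref{l:limits}(b) gives $\sigma\le1$, that is, $\rho\kappa\le1$.
\end{proof}

The theorem of \citet{SS} is the case $L=\tilde L$ of the following
corollary.

\begin{corollary}\label{c:SS}
Let $L\subset\tilde L$ be ruin sets, with $\tilde L^c$ a convex cone.
Suppose that $\tilde H(u)=H(u\bb-\tilde L)$, $u\geq 0$, is proportional to a
subexponential tail and that $\tilde H(u)=O(H(u))$. Then \eqref{e:sbj}
holds for $L$.
\end{corollary}

\begin{proof}
Put $\tilde A_u=u\bb-\tilde L$, and choose $t,t'$ with
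$\bb\le t\bc\le t'\bb$. Then $H(u)$ is long-tailed, because
\[
H(u-1)-H(u)\le\int_0^tF(A_u-v\bc)\,dv\le\int_0^tF(\tilde A_u-v\bc)\,dv
\le\tilde H(u-t')-\tilde H(u).
\]
The function $\phi(\bx)=\sup\{u:\bx\in\tilde A_u\}$ is subadditive, since
$\tilde L^c$ is closed under addition. If $B$ is the image of $G$ under
$\phi_+$, then $\overline B=\tilde H/\theta$ and
$G^{*n}(A_u)\le G^{*n}(\tilde A_u)\le\overline{B^{*n}}(u)$ for $u\ge0$.
Kesten's bound gives $\kappa=1$. By Lemma \ref{l:Cn}, $a_k=0$ for $k\ge2$
for the set $\tilde L$, hence also for $L$. Now apply Theorem
\ref{t:main}(a).
\end{proof}

We close the section with a look at the long tail assumption in Theorem
\ref{t:main}(b). For Poisson arrivals and convex solvency sets it follows
from \eqref{e:sbj} itself.

\begin{proposition}\label{p:long}
Suppose that the arrivals are Poisson, $L^c$ is convex and $E\BX>\zero$.
Then \eqref{e:sbj} implies that $H(u)$ is long-tailed.
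\end{proposition}

\begin{proof}
Take the arrival rate to be $1$, and let $\BS(t)$ be the claims less the
premiums up to time $t$. Fix $u>0$ and put
$g(\bx)=\sup\{v\in\bbr:\bx-v\bc\in A_u\}$. This function is finite,
nondecreasing and convex. It satisfies $g(\bx+v\bc)=g(\bx)+v$, so it is
Lipschitz. The same is true of $M_t(\bx)=\sup_{s\le t}g(\bx+\BS(s))$. Also,
$A_u=\{g>0\}$ and $Eg(\BX+y\bb)_+=H(u-y)$.

Let $m(t)=EM_t(\zero)_+$. Then $m(t)=o(t)$, because $M_\infty(\zero)$ is
finite a.s.\ and $M_t(\zero)_+/t$ is bounded by a multiple of the total
claim amount per unit time, which is uniformly integrable for $t\ge1$.

If $\BS'$ is an independent copy of $\BS$ and $h>0$, then
$m(t+h)\ge EM_t(\BS'(h))_+$. On $\{M_t(\zero)>0\}$, Jensen's inequality
bounds the conditional expectation given $\BS$ from below by
$M_t(\zero)-h$. On the event $N$ that ruin never occurs for $\BS$, we keep
only the case in which $\BS'(h)$ contains exactly one claim. With $\BX$
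independent of $\BS$, this gives
\[
m(t+h)-m(t)\ge-h\psi(u)+he^{-h}E\bigl[M_t(\BX-h\bp)_+;N\bigr].
\]
Average over $t=0,h,2h,\dots$, and then let $h\to0$, to get
$\psi(u)\ge E[M_\infty(\BX)_+;N]$. The event $D$ that $\BS(t)\ge\bb$ for
some $t$ has positive probability. We have $M_\infty(\BX)\ge g(\BX)$
always, and $M_\infty(\BX)\ge g(\BX+\bb)$ on $D$. Therefore
\[
\psi(u)\ge(1-\psi(u))H(u)+(P(D)-\psi(u))\bigl(H(u-1)-H(u)\bigr).
\]
Divide by $H(u)$ and let $u\to\infty$.
\end{proof}

\section{Three special cases}
\label{sec:special}

We first consider the ruin sets
\begin{equation}\label{e:two}
L=\{\bx:\min(\ell_1(\bx),\ell_2(\bx))<0\},
\end{equation}
where $\ell_1,\ell_2$ are linear forms with nonnegative coefficients and
$\ell_j(\bb)=1$. For $d=2$, every ruin set allowed by \citet{SS} has this
form.

\begin{theorem}\label{t:plane}
Let $L$ be given by \eqref{e:two}, and let $H(u)$ be long-tailed. Then
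$\psi(u)\sim H(u)$ if and only if $G^{*3}(A_u)\sim3G(A_u)$.
\end{theorem}

The proof needs a version of Kesten's bound for a pair of measures, in
which nothing is assumed about their convolution with each other.

\begin{lemma}\label{l:pair}
Let $0<\gamma\le1$ and $\vep=\gamma^2/74$. If $\alpha,\beta$ are finite
measures on $(0,\infty)$ with
$\alpha^{*2},\alpha^{*3},\beta^{*2}\preceq\vep(\alpha+\beta)$, then
\[
\alpha^{*n}\preceq K_n(\alpha+\beta),\qquad K_n=\gamma^{n-1}n^{-2},\quad
n\ge1.
\]
\end{lemma}

\begin{proof}
We use the following decomposition. If $\mu\preceq\nu=\nu_1+\nu_2$, then
$\mu=\mu_1+\mu_2$ with $\mu_i\preceq\nu_i$. To see this, let
$Q_\mu(t)=\inf\{x:\overline\mu(x)\le t\}$, so that $Q_\mu\le Q_\nu$ on
$(0,\mu(\bbr))$. Take for $\mu_i$ the image under $Q_\mu$ of the measure
$(d\nu_i/d\nu)(Q_\nu(t))\,dt$ on that interval.

The claim is trivial for $n=1$. Let $n\ge2$, and assume it for all $i<n$.
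For these $i$ there are measurable functions $f_i$ with values in $[0,1]$,
with $f_1=1$, such that
\[
f_i\,\alpha^{*i}\preceq K_i\alpha,\qquad
(1-f_i)\,\alpha^{*i}\preceq K_i\beta.
\]
Given $x_1,\dots,x_n$, put $s_i=f_i(x_1+\dots+x_i)$ and
$t_i=f_{n-i}(x_{i+1}+\dots+x_n)$. Since
$s_{i-1}-s_i\le\min(s_{i-1},1-s_i)$,
\[
1=s_{n-1}+\sum_{i=2}^{n-1}(s_{i-1}-s_i)\le
s_{n-1}+\sum_{i=2}^{n-1}\bigl[s_{i-1}t_i+(1-s_i)(1-t_i)\bigr].
\]
Integrating over $\{x_1+\dots+x_n>u\}$ with respect to $\alpha^{\otimes n}$
gives
\[
\alpha^{*n}\preceq K_{n-1}\alpha^{*2}+\sum_{i=2}^{n-1}K_{n-i}
\bigl(K_{i-1}\alpha^{*3}+K_i\beta^{*2}\bigr).
\]
As $\sum_{0<i<N}i^{-2}(N-i)^{-2}\le14N^{-2}$, the right hand side is
dominated by $\alpha+\beta$ times
\[
\vep\gamma^{n-3}\bigl(15(n-1)^{-2}+14n^{-2}\bigr)\le
74\vep\gamma^{n-3}n^{-2}=K_n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:plane}]
Necessity follows from Theorem \ref{t:main}(b). Assume \cond{3}, so that
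$a_2=a_3=0$. Write $w(u)=\min(1,H(u))$, fix $0<\gamma\le w(0)$, and let
$\vep=\gamma^2/74$. For large $T$ we have $\theta_T\le\gamma$ and
\[
H_T^{*k}(A_u)\le\vep H(u),\qquad u\ge T,\ k=2,3.
\]
Let $\alpha_j$ be the image of $H$ under $\ell_j$, restricted to
$(T,\infty)$. Since $A_u=\{\max(\ell_1,\ell_2)>u\}$, for $u\ge T$ and
$k=2,3$ we get
\[
\overline{\alpha_j^{*k}}(u)\le H_T^{*k}(A_u)\le
\vep\bigl(\overline{\alpha_1}(u)+\overline{\alpha_2}(u)\bigr).
\]
The two outer expressions are constant for $u\le T$, so Lemma \ref{l:pair}
applies to $(\alpha_1,\alpha_2)$ and to $(\alpha_2,\alpha_1)$. Because
$\overline{\alpha_j}\le w$, it gives
$\overline{\alpha_j^{*l}}\le2\gamma^{l-1}w$ on $\bbr$ for $l\ge1$. This
also holds for $l=0$, since $\gamma\le w(0)$. The image of $H_T$ under
$\ell_j$ is $\preceq\alpha_j+\gamma\delta_T$. Hence
\[
H_T^{*k}(A_u)\le\sum_{j=1}^2\sum_{l=0}^k\binom kl\gamma^{k-l}\,
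\overline{\alpha_j^{*l}}(u-kT)\le2^{k+2}\gamma^{k-1}w(u-kT).
\]
It follows that $a_k\le2^{k+2}\gamma^{k-1}$ and, by \eqref{e:potter}, that
$\sigma\le2\gamma$. Letting $\gamma\to0$ gives $\kappa=1$ and every
\cond{n}, and Theorem \ref{t:main}(a) applies.
\end{proof}

If the approximation is required for all vectors of initial reserves, the
second convolution power is enough, in any dimension and for any ruin set.

\begin{theorem}\label{t:all}
Let $H$ be long-tailed on $\calA=\{\bu-L:\bu\in\bbr^d\}$. Then, with limits
taken as $H(\bu-L)\to0$,
\[
\psi(\bu-L)\sim H(\bu-L)\quad\text{if and only if}\quad
G^{*2}(\bu-L)\sim2G(\bu-L).
\]
\end{theorem}

\begin{proof}
By Theorem \ref{t:main}(b), only sufficiency needs proof. All inequalities
below are between functions on $\calA$. They may be convolved, because
$\calA$ is invariant under all translations.

Let $\lambda=\delta_\zero+H_0$. If $\zero\notin A$, then
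$\lambda(A)=H(A)\le\theta$. If $\zero\in A$, then $w(A)$ is bounded away
from $0$ by Lemma \ref{l:Cn}(a). Thus $w\le\lambda\le Cw$. Condition
\cond{2} now gives $\lambda^{*2}\le C_1\lambda$ for some $C_1$. Since
$a_2=0$ and $\theta_R\to0$, for each $\vep>0$ there is $R$ with
$H_R^{*2}\le\vep\lambda$. Both $\delta_\zero$ and $H_R$ are at most
$\lambda$, so with $m=\lfloor k/2\rfloor$,
\[
H_R^{*k}\le\vep^m\lambda^{*(m+1)}\le(C_1\vep)^m\lambda.
\]
Therefore $\sigma=0$ and $a_k=0$ for $k\ge2$, and Theorem \ref{t:main}(a)
applies.
\end{proof}

In our last special case ruin takes several large claims. With Poisson
arrivals, the model is that of $d$ independent Cram\'er--Lundberg
processes. Their tails need not be comparable.

\begin{theorem}\label{t:sim}
Suppose that $\BX$ has at most one nonzero coordinate a.s., and that its
marginal laws $F_1,\dots,F_d$ are in $\scrS^*$. Let $1\le m\le d$, and let
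$L$ be the set of vectors with at least $m$ negative coordinates. Then
\[
\psi(u)\sim\Psi(u)\sim f(u):=m\sum_{|J|=m}\int_0^\infty v^{m-1}
\prod_{j\in J}\overline{F_j}(ub_j+vc_j)\,dv,
\]
where the sum is over subsets $J$ of $\{1,\dots,d\}$.
\end{theorem}

\begin{proof}
Rescaling the coordinates, we may take $\bc=\one=(1,\dots,1)$. Let
$\bz_j(y,v)$ be the vector whose $j$th coordinate is $y$ and whose other
coordinates are $-v$. Then $H_R=\sum_j\mu_j$, where $\mu_j$ is the image of
$F_j(dx)\,dv$, restricted to $v>0$ and $y:=x-v>Rb_j$, under $\bz_j(y,v)$.
Under this measure $y$ has density $\overline{F_j}$ on $(Rb_j,\infty)$. We
first show that, given $\vep>0$, for all large $R$,
\begin{equation}\label{e:merge}
\mu_j^{*2}\preceq\vep\mu_j.
\end{equation}

Put $T=Rb_j$. For an increasing set $B$, the function
$\xi(v)=\inf\{y>T:\bz_j(y,v)\in B\}$ is nondecreasing, and
$\mu_j(B)\ge\int_0^\infty\overline{F_j}(v+\xi(v))\,dv$. If
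$\bz_j(y_1+y_2,v_1+v_2)\in B$ and $y_1\ge y_2>T$, then
$y_1+y_2\ge\xi(v_1)$, so
$x_1=y_1+v_1\ge\max(y_2,v_1+\xi(v_1)-y_2)$. By symmetry,
\[
\mu_j^{*2}(B)\le2\int_0^\infty I_T(v+\xi(v))\,dv,\qquad
I_T(x)=\int_T^\infty\overline{F_j}(y)\overline{F_j}(\max(y,x-y))\,dy,
\]
with $I_T(\infty)=0$. For $x>2T$,
\[
I_T(x)\le\int_T^{x-T}\overline{F_j}(y)\overline{F_j}(x-y)\,dy+
\overline{F_j}(x-T)\int_{x-T}^\infty\overline{F_j}(y)\,dy.
\]
By \eqref{e:Sstar} and the long tail property,
$\limsup_{x\to\infty}I_T(x)/\overline{F_j}(x)\le2\int_T^\infty\overline{F_j}$.
Moreover, $I_T$ decreases with $T$ and is bounded by
$\int_T^\infty\overline{F_j}$. Hence $\sup_xI_T(x)/\overline{F_j}(x)\to0$
as $T\to\infty$, which proves \eqref{e:merge}.

Take $R$ so large that also $\theta_R\le\vep$, and let $u\ge0$. The set
$A_u$ is the union of the sets $B_J=\{\bx:x_j>ub_j,\ j\in J\}$, $|J|=m$.
The convolution $\mu_J$ of the $\mu_j$, $j\in J$, satisfies
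\[
\mu_J(A_u)=\mu_J(B_J)\le\int_0^\infty\frac{v^{m-1}}{(m-1)!}
\prod_{j\in J}\overline{F_j}(ub_j+v)\,dv,
\]
with equality if $u\ge R$. Expand $H_R^{*k}$ into $d^k$ products. A product
can charge $B_J$ only if it contains every $\mu_j$ with $j\in J$. Thus
$H_R^{*k}(A_u)=0$ for $k<m$, and $H_R^{*m}(A_u)=f(u)$ for $u\ge R$.

A factor $\mu_j$ with $j\notin J$ only lowers the coordinates in $J$, so it
can be replaced by its mass, which is at most $\vep$. Repeated factors can
be removed by \eqref{e:merge}. Therefore
$H_R^{*k}(A_u)\le d^k\vep^{k-m}f(u)$ for $k\ge m$ and $u\geq 0$. For $u<0$ we have
$H_R^{*k}(A_u)\le\vep^k$.

The function $f$ is finite, long-tailed and tends to $0$. For the gauge
$\min(1,f)$ we have shown that $\sigma=0$, $a_m=1$, and $a_k=0$ for
$k\ne m$. Lemma \ref{l:limits}(a) gives the upper bounds, and the term
$k=m$ of $\Sigma_-$ gives the lower bounds.
\end{proof}

\section{Examples}
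\label{sec:examples}

We now show that Theorems \ref{t:main} and \ref{t:plane} are sharp. The
examples let different lines dominate at different levels. They are in the
spirit of \citet{Les}, whose counterexample is used by \citet{SS} to
separate subexponentiality from the relations \cond{n}.

Throughout, $L=\{\bx:\min_jx_j<0\}$, $\bb=\one$, the arrivals are Poisson
with rate $1$, and $\bp=E\BX+s\one$. We denote the ruin probability by
$\psi_s$. The symbols $H$ and $\theta$ refer to $s=1$, so that
\eqref{e:sbj} reads $\psi_s\sim H/s$.

The claim law is built from blocks. Block $i\ge1$ is a finite list of
triples $(j,y,\pi)$, consisting of a line $j$, a position $y\ge1$ and a
weight $\pi>0$. Its total weight lies in $[\vep_i,2\vep_i]$, where
$\vep_1\le1/4$ and $\vep_{i+1}\le\vep_i/2$. Let $y_i^*$ be its largest
position, and define scales by
\[
t_0=y_0^*=1,\qquad t_i=t_{i-1}y_{i-1}^*\vep_{i+1}^{-4}.
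\]
For each triple in block $i$, the law $F$ gives probability $\pi/(t_iy)$ to
a claim of size $t_iy$ in line $j$ alone. The remaining mass is at $\zero$.

Then $\theta\le1$ is the sum of all the weights. A vector with law $G$
comes from a given triple with probability $\pi/\theta$. In that case its
$j$th coordinate is uniform on $(0,t_iy)$ and its other coordinates are
negative. Let $\nu_{ij}$ be the sum, over the triples of block $i$ in line
$j$, of $\pi$ times the uniform law on $(0,y)$. Then
$H(u)=\sum_{i,j}\overline{\nu_{ij}}(u/t_i)$ for $u\ge0$. Put
\[
h_i(x)=\vep_{i+1}+\sum_j\overline{\nu_{ij}}(x),\qquad
\beta_{ik}=\sup_{x\ge0}\frac{\sum_j\overline{\nu_{ij}^{*k}}(x)}{h_i(x)}.
\]

\begin{lemma}\label{l:blocks}
The function $H(u)$ is long-tailed, and the following statements hold, with
limits taken as $i\to\infty$.
\begin{enumerate}
\item[(a)] If $\beta_{ik}\to0$ for $2\le k\le n$, then \cond{n} holds.
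\item[(b)] If $\sum_{k\ge2}s^{-k}\beta_{ik}\to0$, then $\psi_s\sim H/s$.
\item[(c)] At $u=t_iy_i^*$ we have $H(u)\le4\vep_{i+1}$ and
$\psi_s(u)\ge s(s+2\vep_i)^{-k-1}\overline{\nu_{i1}^{*k}}(y_i^*)$ for every
$k\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t_i/2\le u<t_{i+1}/2$, and write $\eta=\vep_{i+1}$. Then
$H(u)\ge h_i(u/t_i)/2\ge\eta/2$, while $|H'(u)|\le1/t_i\le\eta^4$ almost
everywhere. Hence $H$ is long-tailed.

Let $\BV^{(l)}$ be i.i.d.\ with law $G$, and put
$W_{nj}=\sum_{l\le n}(V_j^{(l)})_+$. We claim that, with $C$ independent of
$n$, $i$ and $u$,
\begin{equation}\label{e:blocks}
\sum_jP(W_{nj}>u)\le\Bigl(\frac n\theta+2\sum_{k=2}^n\binom nk
\frac{\beta_{ik}}{\theta^k}+Cn^2\eta\Bigr)H(u).
\end{equation}
For $n>1/\eta$ this follows from $H(u)\ge\eta/2$. Let $n\le1/\eta$. The
summands from blocks before $i$ add up to at most $\eta^3t_i<u$, and those
from blocks up to $i$ add up to at most $\eta^3t_{i+1}$. Split
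$\{W_{nj}>u\}$ according to the number of positive summands from blocks
after $i$. Two or more occur with probability at most $(4n\eta/\theta)^2$.
The case of exactly one contributes at most
\[
\frac n\theta\Bigl(\sum_{l>i}\overline{\nu_{lj}}(u/t_l)+\eta^3\Bigr).
\]
The total of the summands from block $i$ has density at most $1/t_i$ on
$(0,\infty)$, so the remaining case contributes at most
\[
\eta^3+\sum_{k=1}^n\binom nk\theta^{-k}\overline{\nu_{ij}^{*k}}(u/t_i).
\]
Adding these bounds over $j$ proves \eqref{e:blocks}.

The left hand side of \eqref{e:blocks} bounds $G^{*n}(A_u)$, so (a) follows
with the help of Lemma \ref{l:Cn}(b). Let $N$ be an independent geometric
variable on $\{0,1,\dots\}$ with mean $\theta/s$. Thinning preserves
geometric laws, so by \eqref{e:PK1} the ruin probability of line $j$ is
$P(W_{Nj}>u)$. Since $E\binom Nk=(\theta/s)^k$, part (b) follows from
\eqref{e:blocks} and \eqref{e:lower}.

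In (c), only the blocks after $i$ contribute to $H(u)$. If
$\omega\le2\vep_i$ is the mass of $\nu_{i1}$, then exactly $k$ of the first
$N$ vectors come from line $1$ of block $i$ with probability
$s\omega^k(s+\omega)^{-k-1}$. This gives the bound on $\psi_s$.
\end{proof}

\begin{example}\label{ex:two}
Let $d=2$ and $\vep_{i+1}=\vep_i^{13/4}$. For a fixed $y>2$, let block $i$
consist of $(1,1,\vep_i)$ and $(2,y,\vep_i^{7/4})$. If $2\le k<y$, then
$h_i\ge\vep_i^{7/4}(1-k/y)$ on the support of $\nu_{i1}^{*k}$, and
$\nu_{i2}^{*k}$ has mass at most $\vep_i^{7/2}$. Hence
$\beta_{ik}=O(\vep_i^{1/4})$.

Take $y=4$. Then \cond{3} holds, and Theorem \ref{t:plane} gives
\eqref{e:sbj} for every $s$. However, the law with tail $H/\theta$ is not
subexponential. At $4t_i$ its convolution square has tail at least
$\vep_i^{11/4}/(8\theta^2)$, whereas $H(4t_i)\le4\vep_i^{13/4}$. Thus the
hypothesis of \citet{SS} is not necessary.

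Take $y=5/2$. Then \cond{2} holds, but Lemma \ref{l:blocks}(c) with $k=3$
shows that $\psi_s/H$ is unbounded for every $s$. Thus the third power in
Theorem \ref{t:plane} cannot be replaced by the second.
\end{example}

\begin{example}\label{ex:three}
Let $d=3$. We construct two claim laws that satisfy every \cond{n}. For the
first, \eqref{e:sbj} holds exactly when $s>1$. For the second, it holds
exactly when $s\ge1$. Put $r_n=n$ for the first law and $r_n=1/n$ for the
second.

A block has parameters $n\ge2$ and $\vep$. Let $y_l=(2n+2)^l$ and
$y^*=y_{2n}+n-1/2$. The triples are
\[
(1,y_0,\vep),\quad(3,y_l,\vep^{1+l/2})\ \text{ for }0<l<2n,\quad
(1,y_{2n},\vep^{n+1}),\quad(2,y^*,\vep^{n+1}).
\]
With $U_0,U_1,\dots$ independent and uniform on $(0,1)$, let
\[
g(x)=(n+1)P(y_{2n}U_0+U_1+\dots+U_n>x),
\]
and note that $g(y^*)>0$. The next block has parameter
$\vep'=g(y^*)\vep^{2n+1}/r_n$. We drop the index $i$, and claim that for
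fixed $n$, as $\vep\to0$,
\begin{equation}\label{e:beta}
\sum_{k\ge2,\,k\ne n+1}\beta_k\to0,\qquad\limsup\beta_{n+1}\le r_n.
\end{equation}

The powers with $k\ge2n+2$ have total mass $O(\vep^{2n+2})=o(\vep')$. For
$2\le k\le2n+1$, expand $\nu_j^{*k}$ into its finitely many products. They
are of four kinds.
\begin{enumerate}
\item[(i)] A product whose largest position is $y_l$, $l<2n$, has mass at
most $\vep^{2+l/2}$. It is carried by $[0,(2n+1)y_l]$, where the triple at
$y_{l+1}$ gives $h\ge\vep^{3/2+l/2}/(2n+2)$.
\item[(ii)] A product has mass at most $\vep^{2n+2}=o(\vep')$ if it is in
line $2$, or contains $y_{2n}$ at least twice, or contains it once and has
$k\ge n+2$.
\item[(iii)] A product containing $y_{2n}$ once, with $k\le n$, has mass at
most $\vep^{n+2}$. It is carried by $[0,y^*-1/2]$, where
$h\ge\vep^{n+1}/(2y^*)$.
\item[(iv)] The products containing $y_{2n}$ once, with $k=n+1$, have total
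tail $\vep^{2n+1}g(x)$. For $x\le y^*-\vep$ this is uniformly $o(h(x))$,
since $h(x)\ge\vep^{n+2}/y^*$. For larger $x$ its ratio to $h(x)$ is at
most $r_ng(y^*-\vep)/g(y^*)$, which tends to $r_n$.
\end{enumerate}
This proves \eqref{e:beta}.

Choose $e_n\in(0,1/(4n)]$ so that, whenever $\vep\le e_n$, the total weight
is at most $2\vep$, $\vep'\le\vep/2$, the sum in \eqref{e:beta} is at most
$1/n$, and $\beta_{n+1}\le2r_n$. Start with $n_1=2$ and $\vep_1=e_2$. Put
$n_{i+1}=n_i+1$ if $\vep_{i+1}\le e_{n_i+1}$, and $n_{i+1}=n_i$ otherwise.
Then $\vep_i\le e_{n_i}$ for all $i$, and $n_i\to\infty$.

By Lemma \ref{l:blocks}(a), every \cond{n} holds. For $s\ge1$,
\[
\sum_{k\ge2}s^{-k}\beta_{ik}\le1/n_i+2s^{-n_i}r_{n_i}.
\]
For any $s>0$, part (c) of the lemma with $k=n_i+1$ gives
\[
\psi_s(t_iy_i^*)/H(t_iy_i^*)\ge C_s^{-1}s^{-n_i}r_{n_i}
\]
for a finite constant $C_s$. Together with part (b), these two bounds give
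the stated ranges of $s$.

By Remark \ref{r:loading}, both laws have $\rho\kappa=1$ at $s=1$. The
first shows that the strict inequality in Theorem \ref{t:main}(a) cannot be
relaxed. The second shows that the weak inequality in Theorem
\ref{t:main}(b) cannot be made strict. Since $G$ does not depend on $s$, no
condition on $G$ and the sets $A_u$ alone is equivalent to \eqref{e:sbj}
when $d=3$.
\end{example}

\end{document}
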